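\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Characterisation of convex differences\\ of matrix entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when the difference between the entropies of the outputs of two quantum channels is convex in all dimensions, that is, when one channel is completely less noisy than the other. This happens if and only if every observable of the second channel has an unbiased estimator at the first with no larger variance. The order is unchanged if the relative entropy is replaced by the Fisher information, or by any operator convex quasi-entropy outside a four-dimensional family. The estimators cannot always be chosen linearly, and the order is undecidable.
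\end{abstract}

\section{Introduction and main results}

Several basic inequalities in matrix analysis state that a difference of two convex trace functions is again convex. Chen and Tropp \cite{CT} based their matrix entropy method on the convexity of
\[
\mathbb E[\tr\varphi(Z)]-\tr\varphi(\mathbb E[Z]),
\]
and Hansen and Zhang \cite{HZ} characterised the admissible functions $\varphi$ by means of the quadratic form defined by the Fr\'echet differential of $\varphi'.$ The concavity of the conditional entropy, which is equivalent to strong subadditivity \cite{LR73}, is a statement of the same kind. In these examples the second argument is obtained from the first by a channel. We fix the standard entropy function $\varphi(t)=t\log t$ and determine all pairs of channels for which the difference is convex.

Let $M_{n,m}$ be the space of complex $n\times m$ matrices with the inner product $\ip{k}{h}=\tr k^*h,$ and put $M_n=M_{n,n}.$ Left and right multiplication by $x$ are denoted by $L_x$ and $R_x.$ We consider two channels (completely positive trace preserving maps)
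\[
\cN\colon M_a\to M_b\qquad\text{and}\qquad \cM\colon M_a\to M_c,
\]
and we use the same symbols for $\cN\otimes\id$ and $\cM\otimes\id$ acting on $M_a\otimes M_{n,m}.$ The output spaces are cut down so that $\cN(1)$ and $\cM(1)$ are invertible. Positive definite operators then have positive definite images.

\begin{definition}
We write $\cN\succeq\cM$ if the function
\[
F(x)=\tr\varphi(\cN(x))-\tr\varphi(\cM(x))
\]
is convex in positive definite $x\in M_a\otimes M_n$ for every natural number $n.$
\end{definition}

The quasi-entropy \cite{Petz} associated with a function $f\colon(0,\infty)\to\mathbf R$ is $S_f(x\|y)=\tr f(L_xR_y^{-1})y,$ and $S_\varphi$ is the relative entropy. Since
\begin{equation}\label{bregman}
F(x)-F(y)-dF(y)(x-y)=S_\varphi(\cN(x)\|\cN(y))-S_\varphi(\cM(x)\|\cM(y)),
\end{equation}
the relation $\succeq$ is the \emph{completely less noisy} order of Hirche, Rouz\'e and Stilck Fran\c ca \cite{HRF}. It is a quantum version of the order of K\"orner and Marton \cite{KM}. We also put
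\[
\gamma(x,y;h)=\tr h^*(L_x+R_y)^{-1}h.
\]
For $y=x$ and self-adjoint $h$ this is half the Fisher information defined by the symmetric logarithmic derivative. We call a function \emph{exceptional} if it is a linear combination of $t^{-1},$ $1,$ $t$ and $t^2.$

\begin{theorem}\label{main}
The following conditions are equivalent. The sizes $n$ and $m$ are arbitrary in each of them.
\begin{enumerate}[(i)]

\item $\cN\succeq\cM.$

\item There is a non-exceptional operator convex function $f$ such that
\[
S_f(\cM(x)\|\cM(y))\le S_f(\cN(x)\|\cN(y))
\]
for all positive definite $x,y\in M_a\otimes M_n.$

\item The inequality in $(ii)$ holds for every operator convex function $f.$

\item For all positive definite $x\in M_a\otimes M_n$ and $y\in M_a\otimes M_m,$ and all $h\in M_a\otimes M_{n,m},$
\[
\gamma(\cM(x),\cM(y);\cM(h))\le\gamma(\cN(x),\cN(y);\cN(h)).
\]

\item For each self-adjoint $k\in M_c\otimes M_n$ there is a self-adjoint $l\in M_b\otimes M_n$ such that
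\[
\cN^*(l)=\cM^*(k)\qquad\text{and}\qquad \cN^*(l^2)\le\cM^*(k^2).
\]

\end{enumerate}
\end{theorem}

Theorem~\ref{main} is the combination of Theorem~\ref{quasi} and Theorem~\ref{estimators}. The main step is Theorem~\ref{localisation}.

Condition $(v)$ says that, in every input state, $l$ has the same mean as $k$ and no larger variance. We say that the pair admits a \emph{linear estimator} if we may take $l=(J\otimes\id)(k)$ for a fixed adjoint preserving linear map $J\colon M_c\to M_b.$ If $\cM=\mathcal D\circ\cN$ for a channel $\mathcal D,$ then $J=\mathcal D^*$ is such a map. If $\cN$ is surjective, then $l$ is uniquely determined by $k,$ so $(v)$ again gives a linear estimator. The general case is different.

\begin{theorem}\label{negative}
\leavevmode
\begin{enumerate}[(i)]

\item There are channels with $\cN\succeq\cM$ that admit no linear estimator.

\item No algorithm decides whether $\cN\succeq\cM$ for two given channels with coefficients in $\mathbf Q+i\mathbf Q.$

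\end{enumerate}
Both statements hold already for channels that depend only on the diagonal of their input.
\end{theorem}

The characterisation applies to the quantum capacity with symmetric side channels, introduced by Smith, Smolin and Winter \cite{SSW}.

\begin{corollary}\label{capacity}
Let $\cM$ be a channel with complementary channel $\cN.$ The quantum capacity of $\cM$ with symmetric side channels is zero if and only if condition $(v)$ holds.
\end{corollary}

For classical channels and $n=1,$ the less noisy order is characterised by the $\chi^2$-divergence \cite{MP} and by each non-affine operator convex function \cite{MZ}. For quantum channels and $n=1,$ even the contraction coefficient depends on the chosen metric \cite{HR}. The authors of \cite{HRF} pointed out that the complete order is hard to verify and that no bound on $n$ is known.

The closest earlier work is that of Zhu and Wang \cite{ZW}, who introduced linear estimators under the name of complete observable shadowing. They gave a finite test for them and proved that they imply $(i).$ In this way they found a channel of zero capacity which is neither antidegradable nor of positive partial transpose. Hirche \cite{Hirche} related these notions to comparisons of $\chi^2$-divergences and characterised the existence of a linear estimator by a smoothed comparison. The implications leading from $(v)$ through $(iv)$ to $(i)$ are thus essentially known. To our knowledge the passage from $(i)$ or $(ii)$ back to $(iv)$ and $(v)$ is new, and so is Theorem~\ref{negative}. Together they show that the criterion of Zhu and Wang is not necessary as it stands, but becomes necessary when linearity is dropped.

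\section{Localising the convexity condition}

We set
\[
q(x,y;h)=\gamma(\cN(x),\cN(y);\cN(h))-\gamma(\cM(x),\cM(y);\cM(h)).
\]
This is a hermitian form in $h.$ It is defined and continuous when $x,y\ge0$ and at least one of them is invertible, and $q(x,y;h)=q(y,x;h^*).$ Condition $(iv)$ says that $q\ge 0.$ Hermite's formula, used as in \cite[Section 5]{HZ}, gives
\[
d^2F(x)(h,h)=\int_0^1 q(tx,(1-t)x;h)\,dt,
\]
so convexity of $F$ says only that an average of values of $q$ is non-negative. We shall isolate a single value by using the null vectors of $q.$

Take $k\in M_{n,m},$ and write $k$ also for $1\otimes k.$ Then
\[
\cN(xk+ky)=(L_{\cN(x)}+R_{\cN(y)})k.
\]
Since $\cN^*$ is unital we obtain
\[
\ip{\cN(h)}{(L_{\cN(x)}+R_{\cN(y)})^{-1}\cN(xk+ky)}=\ip{\cN(h)}{k}=\ip{h}{k}
\]
for every $h,$ and the same holds for $\cM.$ Hence $xk+ky$ is in the kernel of the form, and
\begin{equation}\label{null}
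q(x,y;h)=q(x,y;h-xk-ky).
\end{equation}

\begin{theorem}\label{localisation}
Let $\nu$ be a bounded positive measure on $[0,1]$ such that $\nu((0,1))>0.$ Suppose that
\begin{equation}\label{average}
\int q(tx,(1-t)y;h)\,d\nu(t)\ge0
\end{equation}
for all positive definite $x,y$ and all $h,$ of all sizes. Then $q\ge0.$
\end{theorem}

\begin{proof}
Fix $x,y$ and $h.$ Take positive numbers $s_1,\dots,s_r$ and real numbers $c_0,\dots,c_r,$ and consider the block matrices
\[
X_\varepsilon=\begin{pmatrix}
x&\varepsilon h&\cdots&\varepsilon h\\
\varepsilon h^*&s_1y&&0\\
\vdots&&\ddots&\\
\varepsilon h^*&0&&s_ry
\end{pmatrix},\qquad
H_\varepsilon=\begin{pmatrix}\varepsilon c_0h\\ c_1y\\ \vdots\\ c_ry\end{pmatrix},\qquad
\hat h=\begin{pmatrix}h\\0\\ \vdots\\0\end{pmatrix}.
\]
The operator $X_\varepsilon\in M_a\otimes M_{n+rm}$ is positive definite for small $\varepsilon>0.$ For $t\in[0,1]$ let $K_t\in M_{n+rm,m}$ be the block column whose first block is zero and whose remaining blocks are the scalar matrices
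\[
\frac{c_j}{ts_j+1-t}\,1_m\qquad j=1,\dots,r.
\]
The last $r$ blocks of $tX_\varepsilon K_t+(1-t)K_ty$ are $c_1y,\dots,c_ry.$ Consequently,
\[
H_\varepsilon-tX_\varepsilon K_t-(1-t)K_ty=\varepsilon g(t)\hat h,
\qquad g(t)=c_0-\sum_{j=1}^r\frac{c_j\,t}{ts_j+1-t}\,,
\]
and (\ref{null}) gives
\[
q(tX_\varepsilon,(1-t)y;H_\varepsilon)=\varepsilon^2g(t)^2\,q(tX_\varepsilon,(1-t)y;\hat h).
\]
We insert this in (\ref{average}), divide by $\varepsilon^2$ and let $\varepsilon$ tend to zero. The convergence is uniform in $t\in[0,1],$ and $X_0$ is block diagonal. Therefore
\begin{equation}\label{weighted}
\int g(t)^2\,q(tx,(1-t)y;h)\,d\nu(t)\ge0.
\end{equation}

The functions $g$ form a real vector space. Its uniform closure contains the constants and all derivatives of $t/(ts+1-t)$ with respect to $s$ at $s=1.$ These are non-zero multiples of $t,t^2,t^3,\dots,$ so (\ref{weighted}) holds for every real continuous $g.$ It follows that $q(tx,(1-t)y;h)\ge0$ for all $t$ in the support of $\nu.$ The support contains a point $t\in(0,1),$ and for this $t$ the operators $tx$ and $(1-t)y$ are arbitrary positive definite operators.
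\end{proof}

\begin{theorem}\label{quasi}
Conditions $(i)$--$(iv)$ in Theorem~\ref{main} are equivalent.
\end{theorem}

\begin{proof}
An operator convex function on $(0,\infty)$ has a representation
\[
f(s)=f(1)+f'(1)(s-1)+\int\frac{(s-1)^2}{ts+1-t}\,d\mu(t)
\]
with a bounded positive measure $\mu$ on $[0,1],$ see \cite{LR99,HR}. If $\mu((0,1))=0,$ then $f$ is exceptional. The quasi-entropy associated with the integrand is $\gamma(tx,(1-t)y;x-y),$ and the channels preserve the trace. Hence
\begin{equation}\label{representation}
S_f(\cN(x)\|\cN(y))-S_f(\cM(x)\|\cM(y))=\int q(tx,(1-t)y;x-y)\,d\mu(t).
\end{equation}
This shows that $(iv)$ implies $(iii).$ By (\ref{bregman}), condition $(iii)$ implies $(i),$ and $(i)$ implies $(ii)$ with $f=\varphi.$

Assume $(ii).$ Given $x,y$ and $h$ we put
\[
z=\begin{pmatrix}x&0\\0&y\end{pmatrix}\qquad\text{and}\qquad
H=\begin{pmatrix}0&h\\h^*&0\end{pmatrix}.
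\]
The two corners of $H$ contribute separately, so
\begin{equation}\label{blocks}
q(tz,(1-t)z;H)=q(tx,(1-t)y;h)+q((1-t)x,ty;h).
\end{equation}
We apply (\ref{representation}) to the pair $(z+\varepsilon H,z),$ divide by $\varepsilon^2$ and let $\varepsilon$ tend to zero. The result is (\ref{average}), where $\nu$ is the sum of $\mu$ and its image under $t\mapsto1-t.$ Theorem~\ref{localisation} now gives $(iv).$
\end{proof}

The exceptional functions must be excluded. Let $\cM$ be the projection of $M_2$ onto the diagonal, and put $\cN(x)=V\cM(x)V^*,$ where $V$ is invertible but not unitary and has columns of length one. For block diagonal $x$ and $y$ we have
\[
\tr\cN(x)\cN(y)^{-1}\cN(x)=\tr Vxy^{-1}xV^*=\tr xy^{-1}x.
\]
The two channels therefore give the same quasi-entropies for every exceptional $f.$ But $F$ is not convex, since its continuous extension vanishes at the two diagonal matrix units and is positive at their midpoint.

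\section{Unbiased estimators}

A positive definite operator $W$ on a finite dimensional Hilbert space satisfies
\begin{equation}\label{variational}
\ip{h}{W^{-1}h}=\max_k\,\bigl(2\re\ip{k}{h}-\ip{k}{Wk}\bigr).
\end{equation}
The left hand side is therefore subadditive and positively homogeneous in the pair $(W,h).$ For self-adjoint $h$ we obtain in particular
\begin{equation}\label{fisher}
\gamma(z,z;h)=\max_{k=k^*}\,\bigl(2\tr kh-2\tr zk^2\bigr).
\end{equation}
Thus $\gamma(z,z;h)^{1/2}$ and $(2\tr zk^2)^{1/2}$ are dual norms on the self-adjoint matrices.

\begin{theorem}\label{estimators}
Conditions $(iv)$ and $(v)$ in Theorem~\ref{main} are equivalent.
\end{theorem}

\begin{proof}
Assume $(v).$ By (\ref{blocks}) with $t=1/2$ it suffices to prove $(iv)$ for $y=x$ and self-adjoint $h.$ For $k$ and $l$ as in $(v)$ we have
\[
2\tr k\cM(h)-2\tr\cM(x)k^2\le2\tr l\cN(h)-2\tr\cN(x)l^2,
\]
and $(iv)$ follows from (\ref{fisher}).

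Assume $(iv)$ and fix a self-adjoint $k.$ Let $\mathcal U$ be the affine space of self-adjoint $l$ with $\cN^*(l)=\cM^*(k).$ For positive definite $x$ and self-adjoint $h,$ duality and $(iv)$ give
\[
(\tr k\cM(h))^2\le2\tr\bigl(\cM(x)k^2\bigr)\,\gamma(\cN(x),\cN(x);\cN(h)).
\]
The functional $\cN(h)\mapsto\tr k\cM(h)$ is therefore well defined. Extending it to all self-adjoint matrices with the same norm, we find
\begin{equation}\label{statewise}
l_x\in\mathcal U\qquad\text{with}\qquad \tr x\,\cN^*(l_x^2)\le\tr x\,\cM^*(k^2).
\end{equation}

It remains to remove the dependence on $x.$ The set
\[
\mathcal C=\{\cN^*(l^2)+w\mid l\in\mathcal U,\ w\ge0\}
\]
is convex, since the square is operator convex. It is closed, since the quantity $\tr\cN^*(l^2)=\tr\cN(1)l^2$ controls the norm of $l.$ Suppose that $\cM^*(k^2)\notin\mathcal C.$ By separation there is an operator $x,$ necessarily positive semi-definite, such that
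\[
\tr x\,\cM^*(k^2)<\inf_{l\in\mathcal U}\tr x\,\cN^*(l^2).
\]
The right hand side does not decrease when $x$ is replaced by $x+\varepsilon1.$ The strict inequality thus persists for small $\varepsilon>0,$ which contradicts (\ref{statewise}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{capacity}]
We extend $F$ by continuity to positive semi-definite operators. The formula of Smith, Smolin and Winter \cite{SSW} states in our notation that the capacity equals
\[
\frac12\sup\bigl(F(\tr_3x)-F(x)\bigr),
\]
where $x$ runs through the states on $M_a\otimes M_n\otimes M_m$ for all $n$ and $m,$ and $\tr_3$ is the partial trace over the last factor. The capacity is thus zero if and only if $\tr_3$ never increases $F.$ This property implies convexity, as is seen by taking $x$ block diagonal in the last factor. Conversely, if $F$ is convex, then averaging over the unitary group of the last factor gives
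\[
F(x)\ge F\bigl((\tr_3x)\otimes m^{-1}1_m\bigr)=F(\tr_3x).
\]
The corollary now follows from Theorem~\ref{main}.
\end{proof}

\section{Combinations of resolvents}

In this section we encode operator inequalities in the order $\succeq.$ By a \emph{partition} we mean a family $P_1,\dots,P_r,Q_1,\dots,Q_r$ of positive semi-definite operators with sum $1$ on a finite dimensional Hilbert space. We call it \emph{two-sided} if the space is $M_{n,m}$ and
\begin{equation}\label{twosided}
P_i=W^{-1/2}L_{x_i}W^{-1/2},\qquad Q_i=W^{-1/2}R_{y_i}W^{-1/2},
\end{equation}
where $x_i\in M_n$ and $y_i\in M_m$ are positive definite and $W=\sum_i(L_{x_i}+R_{y_i}).$

An expression $\Theta$ is \emph{admissible} if it is a rational linear combination of powers $T^k,$ $k=0,1,2,\dots,$ of linear forms $T=\sum_i(a_iP_i+b_iQ_i)$ with rational coefficients. For instance, $P_iQ_j+Q_jP_i=(P_i+Q_j)^2-P_i^2-Q_j^2$ is admissible.

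\begin{theorem}\label{encoding}
From an admissible expression $\Theta$ one can compute channels $\cN$ and $\cM,$ with coefficients in $\mathbf Q+i\mathbf Q$ and depending only on the diagonal of the input, that have the following properties.
\begin{enumerate}[(a)]
\item If $\Theta\ge2$ for all two-sided partitions, then $\cN\succeq\cM.$
\item If $\cN\succeq\cM,$ then $\Theta\ge-1$ for all two-sided partitions.
\item If the pair admits a linear estimator, then $\Theta\ge-1$ for all partitions.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be a linear form whose coefficients are bounded in modulus by a natural number $\lambda.$ For every partition the spectrum of $T$ lies in $[-\lambda,\lambda],$ and
\[
s+T=\sum_i\bigl((s+a_i)P_i+(s+b_i)Q_i\bigr).
\]
The functions $t\mapsto(s+t)^{-1}$ with rational $s\ge\lambda+1$ span a dense subspace of $C[-\lambda,\lambda],$ since a measure annihilating them has vanishing moments. A rational combination approximating $t^k$ to a given accuracy can be found by enumeration, each candidate being tested by Sturm's theorem. We can therefore compute a finite non-empty family of non-zero rationals $c_j$ and rationals $\alpha^j_i,\beta^j_i\ge1$ such that
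\[
Z=\sum_jc_j\Bigl(\sum_i(\alpha^j_iP_i+\beta^j_iQ_i)\Bigr)^{-1}
\]
satisfies $\|Z-\Theta\|\le1$ for all partitions.

We now define the channels. Put
\[
\tau_i=\sum_j|c_j|(\alpha^j_i+\beta^j_i),\qquad\tau=\max_i\tau_i,\qquad\delta=\frac1{1+\tau}\,.
\]
The input has dimension $a=4r,$ and its basis is indexed by the pairs $(i,\zeta)$ with $1\le i\le r$ and $\zeta^4=1.$ Consider the matrices
\[
z^j_{i,\zeta}=|c_j|\begin{pmatrix}\alpha^j_i&\delta\zeta\\ \delta\bar\zeta&\beta^j_i\end{pmatrix}
\qquad\text{and}\qquad
z^j_i=|c_j|\begin{pmatrix}\alpha^j_i&0\\0&\beta^j_i\end{pmatrix}.
\]
Since $\alpha^j_i,\beta^j_i\ge1$ they satisfy
\begin{equation}\label{comparison}
(1-\delta)z^j_i\le z^j_{i,\zeta}\le(1+\delta)z^j_i.
\end{equation}
With $e_{ii}$ denoting a matrix unit in $M_r$ we set
\[
\rho_{i,\zeta}=e_{ii}\oplus\bigoplus_{c_j>0}z^j_{i,\zeta}\oplus\bigoplus_{c_j<0}z^j_i,
\qquad
\sigma_{i,\zeta}=1_1\oplus\bigoplus_{c_j>0}z^j_i\oplus\bigoplus_{c_j<0}z^j_{i,\zeta}.
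\]
Both matrices have trace $1+\tau_i.$ The channels $\cN$ and $\cM$ send the diagonal matrix unit with index $(i,\zeta)$ to $\rho_{i,\zeta}/(1+\tau_i)$ and $\sigma_{i,\zeta}/(1+\tau_i),$ respectively, and they annihilate the other matrix units. We absorb the factors $(1+\tau_i)^{-1}$ in the diagonal blocks of the input and write
\[
\cN(x)=\sum_{i,\zeta}\rho_{i,\zeta}\otimes x_{i,\zeta},\qquad
\cM(x)=\sum_{i,\zeta}\sigma_{i,\zeta}\otimes x_{i,\zeta},\qquad
x_i=\sum_\zeta x_{i,\zeta}.
\]
The same notation is used for $y$ and $h.$

To prove $(a)$ we assume that $Z\ge1$ for all two-sided partitions and show that $q(x,y;h)\ge0.$ Put
\[
W(\alpha,\beta)=\sum_i(\alpha_iL_{x_i}+\beta_iR_{y_i}),
\]
and let $W$ be as in (\ref{twosided}). By (\ref{null}) with $k=W^{-1}\sum_ih_i$ we may assume that $\sum_ih_i=0.$ The first direct summands of the two channels then contribute $\sum_i\gamma_i$ to $q,$ where $\gamma_i=\gamma(x_i,y_i;h_i).$

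For each $j$ one channel contains the summand built from $z^j_i,$ and the other contains the summand built from $z^j_{i,\zeta}.$ Let $d_j$ be the value of $\gamma$ on the former. Subadditivity gives
\[
d_j\le|c_j|\sum_i(\alpha^j_i+\beta^j_i)\gamma_i.
\]
In the latter summand the image of $h$ has the additional corners $|c_j|g$ and $|c_j|g',$ where
\[
g=\delta\sum_{i,\zeta}\zeta h_{i,\zeta}\qquad\text{and}\qquad
g'=\delta\sum_{i,\zeta}\bar\zeta h_{i,\zeta}.
\]
If the corners of the images of $x$ and $y$ were deleted, the value of $\gamma$ on this summand would be $d_j+|c_j|o_j,$ where
\[
o_j=\ip{g}{W(\alpha^j,\beta^j)^{-1}g}+\ip{g'}{W(\beta^j,\alpha^j)^{-1}g'}.
\]
By (\ref{comparison}) the true value differs from this by a relative error of at most $\delta/(1-\delta)=1/\tau.$ Hence
\begin{equation}\label{lower}
q(x,y;h)\ge\sum_i\gamma_i+\sum_jc_jo_j-\frac1\tau\sum_j(d_j+|c_j|o_j).
\end{equation}
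Put $o=\ip{g}{W^{-1}g}+\ip{g'}{W^{-1}g'}.$ Since $o_j\le o$ and $\sum_j|c_j|\le\tau,$ the term subtracted in (\ref{lower}) is at most $\sum_i\gamma_i+o.$ The hypothesis $Z\ge1$ reads
\[
\sum_jc_jW(\alpha^j,\beta^j)^{-1}\ge W^{-1}.
\]
We apply it to $g$ and, with the roles of $x_i$ and $y_i$ exchanged, to $(g')^*.$ This gives $\sum_jc_jo_j\ge o.$ Thus $q\ge0,$ and $(a)$ follows from Theorem~\ref{main}.

To prove $(b)$ and $(c)$ we take a partition and a vector $g$ in its Hilbert space. By continuity we may assume that all $P_i$ and $Q_i$ are invertible. Put
\[
W_\rho=\frac14\sum_{i,\zeta}\bigl(L_{\rho_{i,\zeta}}\otimes P_i+R_{\rho_{i,\zeta}}\otimes Q_i\bigr),
\qquad
\xi_\rho=\frac1{4\delta}\sum_\zeta\bar\zeta\,\rho_{1,\zeta}\otimes g,
\]
and define $W_\sigma$ and $\xi_\sigma$ in the same way. The matrices $\sum_\zeta\rho_{i,\zeta}$ are diagonal. The only non-zero entries of $\xi_\rho$ are $|c_j|g,$ in the upper right corners of the summands with $c_j>0.$ The same holds for $\sigma$ with $c_j<0.$ Therefore
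\begin{equation}\label{test}
\ip{\xi_\rho}{W_\rho^{-1}\xi_\rho}-\ip{\xi_\sigma}{W_\sigma^{-1}\xi_\sigma}=\ip{g}{Zg}.
\end{equation}
For the two-sided partition (\ref{twosided}) the left hand side equals $q(x,y;h),$ where $x_{i,\zeta}=x_i/4,$ $y_{i,\zeta}=y_i/4,$ $h_{1,\zeta}=\bar\zeta\,W^{1/2}g/(4\delta),$ and the other blocks of $h$ vanish. If $\cN\succeq\cM,$ then Theorem~\ref{main} gives $Z\ge0.$ This proves $(b).$

Finally let $J$ be a linear estimator, and let $J^*$ be its Hilbert space adjoint. The identity $\cN^*J=\cM^*$ gives $J^*(\rho_{i,\zeta})=\sigma_{i,\zeta}.$ Applying $(v)$ to a $2\times2$ block matrix with zero diagonal and corners $u$ and $u^*,$ we obtain
\[
\cN^*(J(u)J(u)^*)\le\cM^*(uu^*)\qquad\text{and}\qquad\cN^*(J(u)^*J(u))\le\cM^*(u^*u)
\]
for all $u\in M_c.$ The diagonal entries of these inequalities say that
\[
J^*L_{\rho_{i,\zeta}}J\le L_{\sigma_{i,\zeta}}\qquad\text{and}\qquad
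J^*R_{\rho_{i,\zeta}}J\le R_{\sigma_{i,\zeta}}.
\]
Hence $(J^*\otimes1)W_\rho(J\otimes1)\le W_\sigma$ and $(J^*\otimes1)\xi_\rho=\xi_\sigma.$ By (\ref{variational}) the left hand side of (\ref{test}) is then non-negative for every partition. This proves $(c).$
\end{proof}

\section{Proof of Theorem~\ref{negative}}

We begin by factorising a two-sided partition (\ref{twosided}). Put $x=\sum_ix_i$ and $y=\sum_iy_i,$ and let
\[
A_i=x^{-1/2}x_ix^{-1/2},\qquad B_i=y^{-1/2}y_iy^{-1/2},\qquad D=\sum_i(P_i-Q_i).
\]
Then $\sum_iA_i=1$ and $\sum_iB_i=1.$ The operators $L_x$ and $R_y$ commute, so $D=\tanh(\Lambda/2)$ with $\Lambda=\log L_x-\log R_y.$ Moreover,
\begin{equation}\label{factor}
P_i=CL_{A_i}C,\qquad Q_i=SR_{B_i}S,
\end{equation}
where $C=((1+D)/2)^{1/2}$ and $S=((1-D)/2)^{1/2}.$

To prove $(i)$ we take $r=4$ and consider the admissible expression
\[
\Theta=6-8\sum_{i,j=1}^4t_{ij}(P_iQ_j+Q_jP_i),
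\]
where $t_{ii}=-1$ and $t_{ij}=1$ for $i\ne j.$ For a two-sided partition the operator $T=\sum_{i,j}t_{ij}L_{A_i}R_{B_j}$ has norm at most one, since the operators $L_{A_i}R_{B_j}$ are positive with sum $1.$ We also have the Fourier integral
\[
CS=\frac1{2\cosh(\Lambda/2)}=\frac12\int_{-\infty}^\infty L_x^{is}R_y^{-is}\,\frac{ds}{\cosh\pi s}\,,
\]
in which $ds/\cosh\pi s$ is a probability measure. Left and right multiplications commute, so (\ref{factor}) gives
\[
\sum_{i,j}t_{ij}\ip{P_iv}{Q_jv}
=\frac12\int_{-\infty}^\infty\ip{Cv}{R_y^{-is}\,T\,L_x^{is}Sv}\,\frac{ds}{\cosh\pi s}\,.
\]
For a unit vector $v$ the modulus of this number is at most $\|Cv\|\,\|Sv\|/2\le1/4.$ Hence $\Theta\ge2$ for all two-sided partitions.

Consider on the other hand the standard basis $e_1,\dots,e_4$ of $\mathbf C^4,$ the orthonormal basis $f_j=\frac12\sum_it_{ij}e_i,$ and the partition
\[
P_i=\tfrac12e_ie_i^*,\qquad Q_j=\tfrac12f_jf_j^*.
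\]
The unit vector $v=\frac12(1,1,1,1)$ satisfies $P_iv=e_i/4$ and $Q_jv=f_j/4.$ Thus $\ip{P_iv}{Q_jv}=t_{ij}/32$ and $\ip{v}{\Theta v}=-2.$ By $(a)$ and $(c)$ in Theorem~\ref{encoding}, the associated channels satisfy $\cN\succeq\cM$ and admit no linear estimator. This proves $(i).$

For $(ii)$ we use nonlocal games. Consider a two-player game with $p$ questions for each player. Let the indices $i=(u,o)$ and $j=(u',o')$ run through the $r$ pairs consisting of a question and an answer. Let $w_{ij}\in[0,1]$ be the probability of the questions $(u,u')$ if the answers $(o,o')$ win, and zero otherwise. The quantum value of the game is
\[
\omega=\sup\sum_{i,j}w_{ij}\ip{\psi}{E_i\psi F_j}.
\]
The supremum is over all $n,m,$ all unit vectors $\psi\in M_{n,m},$ and all positive semi-definite $E_i\in M_n$ and $F_j\in M_m$ with $\sum_oE_{(u,o)}=1$ and $\sum_oF_{(u,o)}=1$ for each $u.$ Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} proved that from a Turing machine one can compute a game with rational weights such that $\omega=1$ if the machine halts and $\omega\le1/2$ otherwise. For other applications of this theorem to channels see \cite{BMZ,Mestel}.

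We put $P_u=\sum_oP_{(u,o)}$ and $Q_u=\sum_oQ_{(u,o)},$ and we define
\[
G=2p^2\sum_{i,j}w_{ij}(P_iQ_j+Q_jP_i).
\]
The next lemma turns a two-sided partition into a strategy. The random cutting of the spectrum is a variant of a device of Connes \cite{Connes}, which was applied to games in \cite{Vidick}.

\begin{lemma}\label{rounding}
There is a natural number $K_0,$ computable from $r,$ such that
\[
\ip{v}{Gv}\le\omega+K_0\,\eta^{1/3}
\]
for every two-sided partition and every unit vector $v,$ where
\[
\eta^2=\|Dv\|^2+\sum_i\|DP_iv\|^2+\sum_u\bigl(\|(2pP_u-1)v\|^2+\|(2pQ_u-1)v\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Since $\|G\|\le4r^4$ we may assume that $\eta<1.$ Take any $\ell\in(0,1]$ with $\ell^3\ge\eta.$ We write $\approx$ for equality up to an error of norm at most $\ell$ times a constant computable from $r.$

Choose bases in which $x$ and $y$ are diagonal, with eigenvalues $\lambda_k$ and $\mu_l.$ The matrix units $e_{kl}$ are eigenvectors of $\Lambda$ with eigenvalues $d_{kl}=\log\lambda_k-\log\mu_l.$ Cut the real line into intervals of length $\ell$ with a uniformly distributed offset. Let $\Pi$ be the projection onto the span of those $e_{kl}$ for which $\log\lambda_k$ and $\log\mu_l$ lie in the same interval. The two numbers are separated with probability
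\[
\min\{1,|d_{kl}|/\ell\}\le3\,|\tanh(d_{kl}/2)|/\ell.
\]
The expectation of $\|(1-\Pi)\xi\|^2$ is therefore at most $3\|\xi\|\,\|D\xi\|/\ell$ for every vector $\xi.$ This is at most $3\ell^2$ for each of the $r+1$ vectors $v$ and $P_iv.$ We may thus fix the offset so that
\[
\psi:=\Pi v\approx v\qquad\text{and}\qquad\Pi P_iv\approx P_iv\quad\text{for all }i.
\]

Let $\tilde A_i$ be the block diagonal part of $A_i$ with respect to the spectral projections of $\log x$ belonging to the intervals. Define $\tilde B_j$ in the same way from $B_j$ and $\log y.$ Then
\[
\Pi L_{A_i}\Pi=L_{\tilde A_i}\Pi\qquad\text{and}\qquad\Pi R_{B_j}\Pi=R_{\tilde B_j}\Pi.
\]
The projection $\Pi$ commutes with $D,$ and $\|D\Pi\|\le\ell/2.$ Hence $C\Pi\approx2^{-1/2}\Pi\approx S\Pi,$ and (\ref{factor}) gives
\[
\tilde A_i\psi\approx2\Pi P_iv\qquad\text{and}\qquad\psi\tilde B_j\approx2\Pi Q_jv.
\]
Since $\ip{P_iv}{Q_jv}\approx\ip{\Pi P_iv}{\Pi Q_jv}$ we obtain
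\begin{equation}\label{pinched}
\ip{v}{Gv}\approx p^2\sum_{i,j}w_{ij}\ip{\psi}{\tilde A_i\psi\tilde B_j}.
\end{equation}

It remains to normalise the measurements. The matrices
\[
X_u=\Bigl(p\sum_o\tilde A_{(u,o)}\Bigr)^{1/2}\qquad\text{and}\qquad
Y_u=\Bigl(p\sum_o\tilde B_{(u,o)}\Bigr)^{1/2}
\]
are positive definite with norm at most $\sqrt p.$ We have
\[
(X_u^2-1)\psi\approx\Pi(2pP_u-1)v\approx0.
\]
Since $|t-1|\le|t^2-1|$ for $t\ge0,$ it follows that $X_u\psi\approx\psi.$ Similarly $\psi Y_{u'}\approx\psi,$ and therefore $X_u\psi Y_{u'}\approx\psi.$ The matrices
\[
E_i=pX_u^{-1}\tilde A_iX_u^{-1}\qquad\text{and}\qquad F_j=pY_{u'}^{-1}\tilde B_jY_{u'}^{-1}
\]
satisfy the conditions in the definition of $\omega,$ and
\[
p^2\ip{\psi}{\tilde A_i\psi\tilde B_j}=\ip{X_u\psi Y_{u'}}{E_i\,X_u\psi Y_{u'}\,F_j}\approx\ip{\psi}{E_i\psi F_j}.
\]
We insert this in (\ref{pinched}) and use that $\|\psi\|\le1.$ The lemma follows by letting $\ell$ decrease to $\eta^{1/3}.$
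\end{proof}

Consider now the admissible expression
\[
V=\sum_u\bigl((2pP_u-1)^2+(2pQ_u-1)^2\bigr)
+\sum_i\Bigl(\frac{(P_i+D)^4+(P_i-D)^4}2-P_i^4\Bigr).
\]
The term with index $i$ in the last sum consists of $D^4,$ the word $P_iD^2P_i,$ and five words that begin or end with $D.$ The operators $P_i$ and $D$ are contractions, so every unit vector $v$ satisfies
\[
\ip{v}{Vv}\ge\eta^2-\|Dv\|^2-5r\|Dv\|.
\]
Put $K=16^5K_0^6.$ Then $K_0\eta^{1/3}\le1/16+K\eta^2$ for all $\eta\ge0.$ We define
\[
\Theta=16\Bigl(\frac34-G+KV+(K+100r^2K^2)D^2\Bigr)
\]
and let $\cN$ and $\cM$ be the channels computed from $\Theta$ in Theorem~\ref{encoding}.

Suppose that $\omega\le1/2.$ For a two-sided partition and a unit vector $v,$ Lemma~\ref{rounding} gives
\[
\frac1{16}\ip{v}{\Theta v}\ge\frac14-\frac1{16}-5rK\|Dv\|+100r^2K^2\|Dv\|^2\ge\frac18\,.
\]
Hence $\Theta\ge2,$ and $\cN\succeq\cM$ by $(a).$

Suppose instead that $\omega=1.$ Choose a strategy $(\psi,E_i,F_j)$ with value greater than $7/8.$ After a small perturbation we may assume that all $E_i$ and $F_j$ are positive definite. The two-sided partition defined by $x_i=E_i/p$ and $y_j=F_j/p$ has
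\[
P_i=\frac1{2p}L_{E_i},\qquad Q_j=\frac1{2p}R_{F_j},\qquad D=0,\qquad V=0.
\]
The number $\ip{\psi}{G\psi}$ is the value of the strategy, so $\ip{\psi}{\Theta\psi}<-2.$ By $(b)$ the relation $\cN\succeq\cM$ fails.

We have computed from a Turing machine two channels such that $\cN\succeq\cM$ if and only if the machine does not halt. This proves $(ii)$ and completes the proof of Theorem~\ref{negative}.

\end{document}
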